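# Mean curvature motion with a constant contact angle: short proofs by scalar methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freire stated two main theorems on graphs that move by mean curvature and meet a hyperplane at a constant angle. The first is local existence and uniqueness for a parametrized system. The second gives a continuation criterion, finiteness of the existence time, and preservation of concavity. We prove both, in every dimension and for every admissible angle. The only parabolic theory we use is the Schauder theory and the maximum principle for a single linear equation. The existence proof needs one derivative less than the original.

## 1. Results

Fix $0<\alpha,\beta<1$ and put
$$\sigma=\frac{\beta}{\sqrt{1-\beta^2}},\qquad a^{ij}(p)=\delta_{ij}-\frac{p_ip_j}{1+|p|^2}.$$
Let $N$, $h$ and $H$ be the upward unit normal, second fundamental form and mean curvature of the graph of a function $w(\cdot,t)$ over $\Omega_t\subset\mathbb R^n$. The graph moves by mean curvature and meets $\mathbb R^n$ along its boundary with $N^{n+1}=\beta$ exactly when
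$$w_t=a^{ij}(Dw)w_{ij}\ \text{ in }\Omega_t,\qquad w=0,\quad \sigma|Dw|=1\ \text{ on }\Gamma_t=\partial\Omega_t .$$

Following [F1], we parametrize over the initial domain $\Omega$ by $F=(\varphi,u)\in\mathbb R^n\times\mathbb R$. Let $g^{ij}(DF)$ be the inverse of the induced metric $F_i\cdot F_j$. The system is
$$\begin{cases}F_t=g^{ij}(DF)F_{ij}&\text{in }\Omega,\\ u=0,\quad N^{n+1}=\beta,\quad \varphi_\tau\cdot\varphi_\nu=0&\text{on }\partial\Omega .\end{cases}\tag{1}$$
Here $\nu$ is a unit normal to $\partial\Omega$, $\tau$ is any tangent vector to $\partial\Omega$, and subscripts denote derivatives.

**Theorem A.** *Let $\Omega\subset\mathbb R^n$ be a uniformly $C^{2+\alpha}$ open set, possibly unbounded or disconnected. Let $Dw_0\in C^{1+\alpha}(\bar\Omega)$, with $w_0=0$ and $\sigma|Dw_0|=1$ on $\partial\Omega$. Then there are a $C^{2+\alpha}$ diffeomorphism $\varphi_0$ of $\bar\Omega$ and a time $T>0$, depending only on $F_0=(\varphi_0,w_0\circ\varphi_0)$, such that (1) has exactly one solution with*
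$$F(\cdot,0)=F_0,\qquad F-F_0\in C^{2+\alpha,1+\alpha/2}(\bar\Omega\times[0,T]).$$
*Each $\varphi(\cdot,t)$ is a diffeomorphism onto a uniformly $C^{2+\alpha}$ domain, so $F(\cdot,t)$ parametrizes a $C^{2+\alpha}$ graph.*

For the second theorem $\Omega$ is bounded, as in [F1, §11]. A *motion* is a continuous map $F=(\varphi,u)$ on $\bar\Omega\times[0,T)$ with the following properties.

- $F(\cdot,0)$ parametrizes the graph of $w_0$, and $D\varphi$ is always invertible.
- $F_t\cdot N=H$ in $\Omega$, while $u=0$ and $N^{n+1}=\beta$ on $\partial\Omega$.
- Each compact time interval splits into finitely many closed intervals on which $F\in C^{2+\alpha,1+\alpha/2}$. This allows Theorem A to be restarted.

A motion is *maximal* if no reparametrization of it extends to a longer time interval.

**Theorem B.** *Every maximal motion, defined on $[0,T_{\max})$, has the following properties.*

*(a) If $T_{\max}<\infty$, then $\limsup_{t\to T_{\max}}\sup_{\Gamma_t}|h|=\infty$.*

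*(b) If $w_0\ge0$, and in particular if $H\le0$ at $t=0$, then $T_{\max}<\infty$.*

*(c) If $h\le0$ at $t=0$, then at all times $F$ parametrizes an embedded graph with $h\le0$.*

We do not require $\varphi$ to remain injective in a motion. Section 5 shows that (a) must be read this way, and gives the version for embedded graphs.

### Previous work

Theorems A and B contain Theorems 1.1 (also stated as 8.1) and 1.2 of Freire [F1].

*Existence.* Freire assumes $C^{3+\alpha}$ data. He expresses the angle condition by determinants, checks the Lopatinski–Shapiro condition by Fourier–Laplace transform, and applies the general theory of parabolic systems. Bellettini and Kholmatov [BK, Appendix B] sketch a proof for bounded drops with variable angle, also through a parabolic system. Depner, Garcke and Kohsaka [DGK] treat triple junctions. Writing the surfaces as graphs over a fixed reference surface gives a scalar oblique problem (see for example [MWW]). That method produces the moving surfaces, but not a solution of (1).

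*Continuation.* In [F1] the argument for (a) is written out for $n=2$. The revised version [F2] states a weaker criterion, for concave graphs with $n=2$, which also involves tangential derivatives of $h$. Its Remark 1.2 asks whether those derivatives can blow up while $h$ stays bounded on $\Gamma_t$. Schulze and White [SW] treat $120^\circ$ junctions, which corresponds to $\beta=1/2$. Using a regularity theorem for Brakke flows, they show that the flow continues until the curvature blows up somewhere or two edges collide.

*Concavity.* Freire derives boundary identities for $\nabla h$ and extends Stahl's tensor maximum principle [Sta]. Hu, Wei, Yang and Zhou [HWYZ] give a more general principle of this kind for capillary flows.

### What is new

1. The angle and orthogonality conditions together form one quadratic equation, (5) below. Its linearization is solved by two scalar Neumann estimates. No theory of systems and no complementarity check is needed.
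2. Continuation follows from one absorption in the scalar Neumann estimate. No boundary identities for $\nabla h$ are needed.
3. Concavity follows by comparing midpoints with one dilated copy of the solution. No tensor maximum principle is needed.

The proofs also give somewhat more. Theorem A has no loss of derivatives. Part (a) rules out the blow-up asked about in [F2], for all $n$ and $\beta$. Part (b) needs no curvature assumption.

Several ingredients are borrowed. The quotient $|h|/N^{n+1}$ is due to Ecker and Huisken [EH], the midpoint function to Korevaar [K], and the partial hodograph transform to Kinderlehrer and Nirenberg [KN]. Comparison with a dilated solution is a classical device for Bernoulli free boundary problems. Scalar Schauder estimates with quadratic boundary errors are used for a priori estimates at triple edges in [SW].

## 2. Standard tools

We work on $\bar\Omega\times[0,T]$ with $T\le1$, and index parabolic Hölder spaces by their spatial order. Let $\|f\|_\alpha$ be the Hölder norm for the distance $|x-x'|+|t-t'|^{1/2}$. Let $\langle f\rangle$ be the Hölder seminorm in $t$ of exponent $(1+\alpha)/2$. Set
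$$\|f\|_{1+\alpha}=\sup|f|+\|Df\|_\alpha+\langle f\rangle,\qquad \|f\|_{2+\alpha}=\sup|f|+\|Df\|_{1+\alpha}+\|f_t\|_\alpha .$$
Constants in Sections 2 and 3 do not depend on $T$.

On a uniformly $C^1$ domain the $C^1$ norm controls the Lipschitz constant. Hence $\|f\|_\alpha\le C\|f\|_{1+\alpha}$. The product rule gives
$$\|fg\|_{1+\alpha}\le C\big(\|f\|_\alpha\|g\|_{1+\alpha}+\|f\|_{1+\alpha}\|g\|_\alpha\big).\tag{2}$$
With $\gamma=\frac12\min(\alpha,1-\alpha)$ and $0<\delta\le T$, we also have
$$\|V\|_{1+\alpha}\le C\delta^\gamma\|V\|_{2+\alpha}\qquad\text{if }V=0\text{ for }t\le T-\delta.\tag{3}$$
Indeed, if $\|V\|_{2+\alpha}=1$, then $|V|$, $|DV|$ and $|D^2V|$ are at most $\delta^{\alpha/2}$. Moreover $\langle V\rangle\le\delta^{(1-\alpha)/2}$, and the $\alpha/2$-seminorm of $DV$ in time is at most $\delta^{1/2}$.

Let $X$ be the space of $C^{2+\alpha}$ functions vanishing at $t=0$. Let $Z$ be the space of traces on $\partial\Omega\times[0,T]$ of $C^{1+\alpha}$ functions vanishing at $t=0$, with the quotient norm. We use the same letters for vector-valued functions.

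We cite three textbook results.

**(S) Scalar Schauder theory** [LSU, Ch. IV, Theorems 5.2 and 5.3]. Let $L=\partial_t-c^{ij}(x)\partial_{ij}$ be uniformly parabolic with $C^\alpha$ coefficients. For $f\in C^\alpha$ and $b\in Z$, the Neumann problem $Lp=f$, $p_\nu=b$ has a unique solution $p\in X$, and
$$\|p\|_{2+\alpha}\le C(\|f\|_\alpha+\|b\|_Z).$$
The same holds for the Dirichlet condition $p=0$, provided $f=0$ on $\partial\Omega\times\{0\}$. The constant is independent of $T\le1$, since the data can be extended constantly in time to $[0,1]$.

**(S′) Local estimates** [LSU, Ch. IV, §10]. Let $q\in C^{k+2+\alpha}$ solve a homogeneous, linear, uniformly parabolic equation with $C^{k+\alpha}$ coefficients in a backward cylinder or half-cylinder. In the second case, let it satisfy a homogeneous uniformly oblique condition with $C^{k+1+\alpha}$ coefficients on the flat side. Then $\|q\|_{k+2+\alpha}$ on a smaller cylinder or half-cylinder is at most $C\sup|q|$.

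**(W) Whitney's extension theorem** [Ste, Ch. VI, §2.3]. Let $P_y$ be quadratic polynomials indexed by the points of a closed set $E\subset\mathbb R^n$. Suppose that for $x,y\in E$ and $k=0,1,2$,
$$|D^kP_y(y)|\le C,\qquad |D^k(P_x-P_y)(x)|\le C|x-y|^{2+\alpha-k}.$$
Then some $\xi\in C^{2+\alpha}(\mathbb R^n)$ has Taylor polynomial $P_y$ at every $y\in E$.

## 3. Proof of Theorem A

The sign of $\nu$ plays no role in (1) or (S). We therefore take $\nu=\sigma Dw_0$, which is a $C^{1+\alpha}$ field on all of $\bar\Omega$.

### Step 1. The initial parametrization

We want $|D\varphi_0-I|\le\frac14$ and
$$\varphi_0=\mathrm{id},\qquad D\varphi_0=I,\qquad g^{ij}(DF_0)\,u_{0,ij}=0\qquad\text{on }\partial\Omega,\tag{4}$$
where $u_0=w_0\circ\varphi_0$. Put $c=-\sigma\beta^{-2}a^{ij}(Dw_0)w_{0,ij}\in C^\alpha$ and
$$P_y(x)=\tfrac12c(y)\big(\nu(y)\cdot(x-y)\big)^2\nu(y),\qquad y\in\partial\Omega .$$
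For $x,y\in\partial\Omega$ we have $|\nu(y)\cdot(x-y)|\le C\min(|x-y|,|x-y|^2)$, so (W) applies. It gives $\xi\in C^{2+\alpha}$ with $\xi=0$, $D\xi=0$ and $\xi_{ij}=c\,\nu^i\nu^j\nu$ on $\partial\Omega$.

Take a smooth cutoff $\chi$ with bounded derivatives, equal to $1$ near $\partial\Omega$, supported within distance $\delta$ of $\partial\Omega$, and with $|D\chi|\le C/\delta$. Then $\|\chi\xi\|_{C^1}\le C\delta\le\frac14$ for small $\delta$. The maps $\mathrm{id}+s\chi\xi$, $0\le s\le1$, form an isotopy of $\mathbb R^n$ fixing $\partial\Omega$ pointwise, so they preserve $\Omega$.

Let $\varphi_0=\mathrm{id}+\chi\xi$. On $\partial\Omega$,
$$g^{ij}(DF_0)=a^{ij}(Dw_0),\qquad a^{ij}\nu^i\nu^j=\beta^2,\qquad u_{0,ij}=w_{0,ij}+\sigma^{-1}c\,\nu^i\nu^j .$$
This proves (4). From now on $L=\partial_t-g^{ij}(DF_0)\partial_{ij}$.

### Step 2. One quadratic boundary condition

Suppose that $u=0$ on $\partial\Omega$ and that $D\varphi$ is invertible. Then the other two boundary conditions in (1) are together equivalent to
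$$B(F):=(D\varphi)^{\mathsf T}\varphi_\nu-\sigma^2u_\nu^2\,\nu=0.\tag{5}$$
The tangential part of (5) is $\varphi_\tau\cdot\varphi_\nu=0$. Given this, write $u=w\circ\varphi$ locally. Both $\varphi_\nu$ and $Dw$ are normal to $\varphi(\partial\Omega)$, so $|u_\nu|=|Dw||\varphi_\nu|$. The normal part of (5), namely $|\varphi_\nu|^2=\sigma^2u_\nu^2$, therefore says that $\sigma|Dw|=1$.

Write $F=F_0+V$ with $V=(\psi,v)$. On $\partial\Omega$ we have $D\varphi_0=I$ and $\sigma u_{0,\nu}=1$. Expanding (5), we see that (1) becomes
$$\begin{cases}LV=R(V):=g^{ij}(DF)F_{ij}-g^{ij}(DF_0)V_{ij}&\text{in }\Omega,\\ v=0,\qquad \psi_\nu+(D\psi)^{\mathsf T}\nu=2\sigma v_\nu\nu-B(V)&\text{on }\partial\Omega.\end{cases}\tag{6}$$

### Step 3. The linear problem

**Lemma.** *For small $T$, and all $f\in C^\alpha$ and $b\in Z$, the problem*
$$L\psi=f,\qquad \psi_\nu+(D\psi)^{\mathsf T}\nu=b\ \text{ on }\partial\Omega$$
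*has a unique solution $\psi\in X$, and $\|\psi\|_{2+\alpha}\le C(\|f\|_\alpha+\|b\|_Z)$.*

*Proof.* Consider the boundary conditions $\psi_\nu+s(D\psi)^{\mathsf T}\nu=b$ for $0\le s\le1$. At $s=0$ we have $n$ separate Neumann problems, which (S) solves. By the method of continuity [GT, Theorem 5.2], it suffices to prove the estimate uniformly in $s$.

The point is that $(D\psi)^{\mathsf T}\nu$ is a gradient up to a small error. By mollification, choose a field $\tilde\nu(x)$ with bounded derivatives of all orders and $\|\nu-\tilde\nu\|_\alpha\le\varepsilon$. Put $p=\tilde\nu\cdot\psi$. Then
$$(D\psi)^{\mathsf T}\nu=Dp+e,\qquad e=(D\psi)^{\mathsf T}(\nu-\tilde\nu)-(D\tilde\nu)^{\mathsf T}\psi .$$
By (2) and the product rule,
$$\|e\|_{1+\alpha}\le C\varepsilon\|\psi\|_{2+\alpha}+C_\varepsilon\|\psi\|_{1+\alpha},\qquad \|Lp\|_\alpha\le C_\varepsilon\big(\|f\|_\alpha+\|\psi\|_{1+\alpha}\big).$$
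Since $\nu\cdot\psi_\nu=\nu\cdot(D\psi)^{\mathsf T}\nu$, the boundary condition gives
$$p_\nu=\frac{b\cdot\nu}{1+s}-e\cdot\nu,\qquad \psi_\nu=b-s(Dp+e).$$
Apply (S) first to $p$ and then to each component of $\psi$. Using (3), we get
$$\|\psi\|_{2+\alpha}\le C_\varepsilon\big(\|f\|_\alpha+\|b\|_Z\big)+(C\varepsilon+C_\varepsilon T^\gamma)\|\psi\|_{2+\alpha}.$$
Choose $\varepsilon$ and then $T$ so that the last coefficient is at most $\frac12$. ∎

### Step 4. Existence

Let $V\in X$ with $\|V\|_{1+\alpha}\le\frac12$. Then $|D\varphi-I|\le\frac34$, so $DF$ lies in a fixed compact convex set on which $g^{ij}$ is smooth.

Define $\Phi(V)\in X$ by solving (6) with $R(V)$ and $B(V)$ as given data. First solve the Dirichlet problem for the last component; its compatibility condition is (4). Then apply the Lemma to find the other components. The fixed points of $\Phi$ are the solutions of (6).

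Let $V'$ be another such function, and put $F'=F_0+V'$ and $U=V'-V$. Then
$$R(V')-R(V)=\big(g^{ij}(DF)-g^{ij}(DF_0)\big)U_{ij}+\big(g^{ij}(DF')-g^{ij}(DF)\big)F'_{ij}.$$
Also $B(V')-B(V)$ is a sum of products $DV\,DU$ and $DU\,DU$ with fixed $C^{1+\alpha}$ coefficients. So (S), the Lemma and (2) give
$$\|\Phi(V')-\Phi(V)\|_{2+\alpha}\le C_1\|V\|_{1+\alpha}\|U\|_{2+\alpha}+C_1\big(1+\|V\|_{2+\alpha}+\|V'\|_{2+\alpha}\big)\|U\|_{1+\alpha}.\tag{7}$$

Fix $\rho>0$ with $\|\Phi(0)\|_{2+\alpha}\le\rho/2$ for all small $T$. By (3) and (7), once $T$ is small the following hold on the ball $\|V\|_{2+\alpha}\le\rho$:

- $\|V\|_{1+\alpha}\le\frac14$ and $C_1\|V\|_{1+\alpha}\le\frac14$;
- $\Phi$ has Lipschitz constant at most $\frac12$.

Thus $\Phi$ maps the ball to itself and has a fixed point $V$.

By (3) again, $\varphi(\cdot,t)-\mathrm{id}$ has Lipschitz constant at most $\frac12$ if $T$ is small. So $\varphi(\cdot,t)$ is a bi-Lipschitz $C^{2+\alpha}$ diffeomorphism onto its image, with uniform bounds. This gives the last assertion of the theorem.

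### Step 5. Uniqueness

Let $F_0+V'$ be any other solution on $[0,T]$. Let $[0,t_1]$ be the largest initial interval on which $U=V'-V$ vanishes, and suppose $t_1<T$.

Work on $[0,t_1+\delta]$. By (3), $\|U\|_{1+\alpha}\le C\delta^\gamma\|U\|_{2+\alpha}$. For small $\delta$ we therefore have $\|V'\|_{1+\alpha}\le\frac12$, so $V'$ is also a fixed point of $\Phi$. Now (7) gives
$$\|U\|_{2+\alpha}\le\big(\tfrac14+C'\delta^\gamma\big)\|U\|_{2+\alpha},$$
with $C'$ independent of $\delta$. Hence $U=0$ beyond $t_1$, a contradiction. This proves Theorem A. ∎

**Remark (immersed domains).** Let $\Omega$ be a relatively compact $C^{2+\alpha}$ domain in a manifold that has a local diffeomorphism to $\mathbb R^n$, and use that map as coordinates. The same proof solves (1), with $\varphi(\cdot,t)$ an immersion into $\mathbb R^n$. Indeed, (S) holds on compact manifolds with boundary. The fields $\xi$ and $\tilde\nu$ are built in finitely many charts and summed with a partition of unity. This preserves the boundary values of $D^2\xi$, because the local pieces and their gradients vanish on $\partial\Omega$.

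## 4. Proof of Theorem B

We use $(y,t)=(\varphi(x,t),t)$ as local coordinates on $\bar\Omega\times[0,T_{\max})$, and write $w(y,t)$ for $u$. By interior regularity, $w$ is smooth away from the boundary for $t>0$.

In these coordinates,
$$\mathcal L=\partial_t-a^{ij}(Dw)\partial_{ij}$$
is the heat operator $\frac d{dt}-\Delta$ along the normal motion. This is because the two operators have the same principal part and both annihilate the coordinates $y_i$.

Put $\eta=N^{n+1}=(1+|Dw|^2)^{-1/2}$. The standard interior evolution equations [H, EH] are
$$\mathcal L\eta=|h|^2\eta,\qquad \mathcal L|h|^2=2|h|^4-2|\nabla h|^2 .$$
Since $\eta\equiv\beta$ on the boundary, the maximum principle gives
$$\sup|Dw(\cdot,t)|\le\sup|Dw_0|.\tag{8}$$
Where $h\ne0$ we have $\mathcal L|h|\le|h|^3$, and therefore
$$\mathcal L(|h|/\eta)\le2\nabla\log\eta\cdot\nabla(|h|/\eta).$$
So $|h|/\eta$ attains its maximum on the parabolic boundary. With (8), this gives
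$$\sup_{\bar\Omega\times[0,t]}|h|\le C\Big(\sup_{\bar\Omega\times\{0\}}|h|+\sup_{\partial\Omega\times[0,t]}|h|\Big),\tag{9}$$
where $C$ depends only on $\sup|Dw_0|$.

### Proof of (a)

Suppose $T=T_{\max}<\infty$ and $|h|$ is bounded on the boundary. By (8) and (9), $|h|$, $|Dw|$, $|D^2w|$ and $|w_t|$ are bounded everywhere. We will extend the motion past $T$.

**Flattening the boundary.** Fix a boundary point at a time in $[T/2,T)$. All constants below are independent of this point. Translate it to the origin of space-time. After an isometry preserving $\mathbb R^n$, the inner normal there is $e_n$ and $Dw=e_n/\sigma$.

Solve $z=w(y,t)$ for $y_n$. This gives $y_n=f(x,t)$, where $x=(y_1,\dots,y_{n-1},z)$ and $x_n\ge0$. The surface is now the graph of $f$, so
$$f_t=a^{ij}(Df)f_{ij},\qquad f_n=G(Df)\ \text{ on }\{x_n=0\},\tag{10}$$
where $G(p)=\sigma(1+p_1^2+\dots+p_{n-1}^2)^{1/2}$. At the origin, $f=0$ and $Df=p_0:=\sigma e_n$. The key fact is that $DG(p_0)=0$.

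Let $Q_r=\{|x|\le r,\ x_n\ge0\}\times[-r^2,0]$. As long as $|Df-p_0|\le\sigma/2$, the curvature bound gives
$$|D^2f|+|f_t|\le C,\qquad |Df(x,t)-Df(x',t')|\le C\big(|x-x'|+|t-t'|^{1/2}\big).\tag{11}$$
The second inequality follows from the first. To see this, apply the interpolation inequality $|Dq|\le C(\ell^{-1}\sup|q|+\ell\sup|D^2q|)$ to $q=f(\cdot,t)-f(\cdot,t')$, with $\ell=|t-t'|^{1/2}\le r$.

On $Q_r$, (11) gives $|Df-p_0|\le2Cr$. Fix a small $r_0\le1$ with $2Cr_0<\sigma/2$ and $r_0^2<T/2$. Then the bound $\sigma/2$ is never reached. The implicit function theorem therefore continues $f$ to all of $Q_{r_0}$, first radially at $t=0$ and then backward in time, and (11) holds there.

**The $C^{2+\alpha}$ estimate.** Let $r\le r_0$. Take a cutoff $\zeta$ equal to $1$ on $Q_{r/2}$ and vanishing near $|x|=r$ and near $t=-r^2$. Put
$$\hat f=\zeta f,\qquad b=\zeta G(Df)+\zeta_nf,$$
so that $\hat f_n=b$ on $\{x_n=0\}$. On $Q_r$ we have
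$$|a^{ij}(Df)-a^{ij}(p_0)|+|DG(Df)|\le Cr,$$
with $C$ independent of $r$. The product rule and (11) give
$$\begin{aligned}\hat f_t-a^{ij}(p_0)\hat f_{ij}&=\big(a^{ij}(Df)-a^{ij}(p_0)\big)\hat f_{ij}+E_1,\\ Db&=D^2\hat f\;DG(Df)+E_2,\\ |b(x,t)-b(x,t')|&\le Cr\,|D\hat f(x,t)-D\hat f(x,t')|+C_r|t-t'|.\end{aligned}$$
Here $E_1$ and $E_2$ are smooth functions of $(x,t,f,Df)$. By (11),
$$\|E_1\|_\alpha+\|E_2\|_\alpha+\|Df\|_\alpha+\sup|D^2\hat f|\le C_r.$$
Extend $\hat f$ by zero and apply (S) on the half-space, with the constant coefficients $a^{ij}(p_0)$. We obtain
$$\|\hat f\|_{2+\alpha}\le Cr\|\hat f\|_{2+\alpha}+C_r .$$
The left side is finite by the definition of a motion. Fixing $r$ with $Cr\le\frac12$ gives a uniform bound for $f$ in $C^{2+\alpha}(Q_{r/2})$.

**Higher derivatives.** Suppose $f$ is bounded in $C^{k+2+\alpha}$. Its backward difference quotients in $x_1,\dots,x_{n-1}$ and $t$ are bounded, and by (10) they solve linear oblique problems to which (S′) applies. So $f_1,\dots,f_{n-1}$ and $f_t$ are bounded in $C^{k+2+\alpha}$ on a smaller half-cylinder. Solving (10) for $f_{nn}$ then bounds $f$ in $C^{k+3+\alpha}$.

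Since $f_n\ge\sigma/2$, induction bounds every derivative of $w$ within a fixed distance of the boundary. The boundary moves with bounded speed $\sigma|w_t|$, so every other point has an interior backward cylinder of uniform size. On that cylinder (11) holds for $w$, and (S′) applies directly. Hence all derivatives of $w$ are bounded for $T/2\le t<T$.

**Restarting.** Let $Y=-\sigma^2w_tDw$. On the boundary,
$$w_t+Y\cdot Dw=w_t(1-\sigma^2|Dw|^2)=0,$$
so the field $\partial_t+Y$ is tangent to the moving boundary. From time $T/2$ on, reparametrize by its flow, so that $\varphi_t=Y(\varphi,t)$.

All derivatives of $Y$ are bounded. By Gronwall's inequality, so are all derivatives of the flow map and the inverse of its Jacobian matrix. Hence $F=(\varphi,w\circ\varphi)$ extends to $t=T$ in $C^{2+\alpha,1+\alpha/2}$, with $D\varphi$ invertible and with the contact and angle conditions satisfied.

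Apply Theorem A, in the form given in the Remark, to the surface at time $T$. Compose the new solution with a fixed diffeomorphism so that it starts at $F(\cdot,T)$. This extends the motion and contradicts maximality. ∎

### Proof of (b)

If $H\le0$ at $t=0$, then $w_0\ge0$ by the elliptic maximum principle. If $w_0\ge0$, the derivative of $w$ along the inner normal $\mu$ of $\Gamma_t$ equals $+1/\sigma$ at $t=0$, and hence at all times by continuity. Put
$$q=|y|^2+w^2+2Aw+2nt .$$
Since $a^{ij}(Dw)(\delta_{ij}+w_iw_j)=n$, we have $\mathcal Lq=0$. On the boundary,
$$q_\mu=2y\cdot\mu+2A/\sigma\ge2\big(A/\sigma-\sqrt q\,\big).$$

The number $M=\max q(\cdot,0)$ grows at most linearly in $A$. Fix $A>0$ with $M<(A/\sigma)^2$. As long as $q<(A/\sigma)^2$, we have $q_\mu>0$, so no maximum lies on the boundary and the maximum principle gives $q\le M$. By continuity, $q\le M$ at all times. Evaluating at a boundary point gives $2nt\le M$. Thus $T_{\max}\le M/(2n)$. ∎

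### Proof of (c)

It suffices to treat connected $\Omega$. Indeed, a concave component has $w_t\le0$, so its domain shrinks, and distinct components remain disjoint.

Call a time $t$ *good* if $\varphi(\cdot,t)$ is injective, $\Omega_t$ is convex, and $w(\cdot,t)$ is concave.

**Time $0$ is good.** The strong maximum principle gives $w_0>0$ in $\Omega$. Consider the pairs $(x,y)$ with $[x,y]\subset\Omega$. They form a nonempty open subset of $\Omega\times\Omega$. This subset is also relatively closed, because $w_0\ge\min(w_0(x),w_0(y))$ on such a segment. So $\Omega$ is convex.

The derivative of $w_0$ along each chord is monotone, so $|Dw_0|\le1/\sigma$. By (8) and the maximum principle,
$$|Dw|\le1/\sigma\quad\text{and}\quad w\ge0\qquad\text{at all times.}$$

**Good times form a closed set.** On a compact time interval, the maps $\varphi(\cdot,t)^{-1}$ at good times have uniformly bounded derivatives on convex sets. They are therefore uniformly Lipschitz, and injectivity passes to the limit. So do convexity and concavity.

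It remains to show that a good time, which we relabel $0$, is followed by an interval of good times.

**A strict supersolution.** Put the origin at a maximum point of $w(\cdot,0)$. By concavity, $w-y\cdot Dw\ge w(0,0)>0$ at $t=0$. So on some interval $[0,t_1]$ the map $\varphi$ stays injective and $w-y\cdot Dw\ge c>0$. Define
$$\kappa=\frac1{1+\varepsilon},\qquad\lambda(t)=1+2\varepsilon e^{Kt},\qquad W(y,t)=\kappa\lambda\,w(y/\lambda,t)\quad\text{on }\lambda\bar\Omega_t .$$
Then $|DW|\le\kappa/\sigma$. With the right side evaluated at $\hat y=y/\lambda$,
$$\kappa^{-1}\big(W_t-a^{ij}(DW)W_{ij}\big)=\lambda'(w-\hat y\cdot Dw)+\big(\lambda a^{ij}(Dw)-\lambda^{-1}a^{ij}(\kappa Dw)\big)w_{ij}.$$
We have $\lambda'=K(\lambda-1)$ and $1-\kappa\le\lambda-1$. So the right side is at least $(Kc-C)(\lambda-1)$, with $C$ independent of $K$ and $\varepsilon$. Fix $K>C/c$. Then
$$W_t>a^{ij}(DW)W_{ij}.\tag{12}$$

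**Midpoint comparison.** We claim that for $t\in[0,t_1]$, $x,y\in\bar\Omega_t$ and $m=(x+y)/2$,
$$m\in\lambda\Omega_t\qquad\text{and}\qquad\Psi:=w(x,t)+w(y,t)-2W(m,t)<0.\tag{13}$$
At $t=0$ we have $\bar\Omega_0\subset\lambda\Omega_0$ and $\kappa\lambda>1$. Concavity and the choice of origin give
$$W(m)>w(m/\lambda)\ge w(m)\ge\tfrac12\big(w(x)+w(y)\big),$$
so (13) holds at $t=0$.

Suppose (13) fails, and consider the first time at which it does. At that time all midpoints lie in $\lambda\bar\Omega_t$, and $\Psi\le0$ for all pairs. At a failing pair $\Psi=0$. This is so even if $m\in\partial(\lambda\Omega_t)$, since then $W(m)=0$ and $w\ge0$.

If $x\in\Gamma_t$, move $x$ along the inner normal $\mu$. The derivative of $\Psi$ is
$$1/\sigma-DW(m)\cdot\mu\ge(1-\kappa)/\sigma>0,$$
which contradicts $\Psi\le0$. So $x$ is interior, and likewise $y$. All points near $m$ are then midpoints, so $m$ is interior to $\lambda\Omega_t$.

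At this interior maximum of $\Psi$,
$$Dw(x)=Dw(y)=DW(m),\qquad D^2w(x)+D^2w(y)\le2D^2W(m),\qquad\Psi_t\ge0.$$
The first two relations, the equation for $w$, and (12) give $\Psi_t<0$. This contradiction proves (13).

Letting $\varepsilon\to0$ in (13) shows that every $t\in[0,t_1]$ is good. ∎

## 5. The continuation criterion for embedded graphs

If a motion were declared to end when it stops being embedded, (a) would be false. Take a radial $w_0\ge0$ on the unit ball with $H>0$ on the boundary; this only requires the second radial derivative to be large there. Its boundary initially moves outward with speed $\sigma w_t>0$. Add its mirror image in the plane $\{y_1=1+\delta\}$. For small $\delta>0$ the two drops touch within the existence time of Theorem A, and their curvature stays bounded.

Collision is the only additional obstruction. Suppose an embedded motion on $[0,T)$, with $T<\infty$, has bounded curvature on $\Gamma_t$. By the proof of (a) it extends past $T$. If $\varphi(\cdot,T)$ is injective, the extension stays embedded for a short time. Otherwise two boundary points meet at time $T$, since an overlap involving an interior point would already have occurred earlier. By (c), no collision occurs in the concave case.
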